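\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\gcore}{gradedcore}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

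\title[Cores of ideals under flat extensions]{Cores of ideals under flat extensions of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the core of an ideal ascends along a flat local
homomorphism $(R,\fm)\to(R',\fm')$, that is, when
$\core(I)R'\subseteq\core(IR')$. For a regular local ring $R$ of
dimension at least seven with algebraically closed residue field we
give a complete answer: ascent holds for all ideals if and only if
$\fm R'=\fm'$. Moreover, a single ideal, generated by monomials in a
regular system of parameters, detects every homomorphism for which
ascent fails. As a consequence of the construction we find a monomial
ideal generated in one degree whose core differs from its graded
core.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring with residue field $k$ and
let $I\subseteq\fm$ be an ideal. An ideal $J\subseteq I$ is a
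\emph{reduction} of $I$ if $I^{n+1}=JI^n$ for some $n$. Reductions
were introduced by Northcott-Rees \cite{NR54} and they are far from
unique, which led Rees-Sally \cite{RS88} to consider the \emph{core}
$$\core(I)=\bigcap_{J\text{ reduction of }I}J.$$
This ideal is closely tied to adjoint and multiplier ideals, as shown
by Huneke-Swanson \cite{HuSw95} for complete ideals in
two-dimensional regular local rings and by Hyry-Smith \cite{HySm03}
in higher dimension.

\vskip 2mm

We are concerned here with a problem raised in \cite{HuSw95}: the
behavior of the core under a flat local homomorphism
$(R,\fm)\to(R',\fm')$. Every reduction of $I$ extends to a reduction
of $IR'$, but $IR'$ has many others, and the issue is whether they
still contain $\core(I)$. If they do, that is, if
$$\core(I)R'\subseteq\core(IR'),$$
we say that the core of $I$ \emph{ascends} to $R'$.

\vskip 2mm

Corso-Polini-Ulrich \cite{CPU01} proved ascent for homomorphisms of
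Cohen-Macaulay rings with infinite residue fields when $I$ satisfies
certain residual intersection conditions, which hold for instance for
$\fm$-primary ideals. They asked whether it is true for all ideals
and, in particular, whether the core is always contained in the
universal reduction of $I$. Trung \cite{Tru03} proved the latter
containment. The general question was answered in the negative by
Huneke-Trung \cite{HT05}. The obstruction they found is arithmetic:
special reductions may appear when a ground field that is not
algebraically closed is enlarged. Over an algebraically closed field
they show, in contrast, that the intersection of the homogeneous
reductions of the maximal ideal of a standard graded algebra is given
by a closed formula in terms of a generic reduction. To our
knowledge, the problem of ascent has remained open for local rings
with algebraically closed residue field, even for ideals of complex
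power series.

\vskip 2mm

Our purpose is to determine the homomorphisms along which all cores
ascend. The main result, Theorem \ref{main}, does this for any
regular local ring $R$ of dimension at least seven with algebraically
closed residue field:
$$\core(I)R'\subseteq\core(IR')\ \text{ for all } I
\quad\Longleftrightarrow\quad \fm R'=\fm'.$$
The implication from right to left holds for any Noetherian local
ring with such a residue field. For the converse, which holds over
any residue field, one ideal is enough. If
$x,y,z,p,q,w_1,\dots,w_r$ is a regular system of parameters, we take
$$I=(x^3y,\ y^3z,\ z^3x)+xyz\,(w_1,\dots,w_r)+(p,q)^2.$$
The same construction gives, in every Cohen-Macaulay local ring of
dimension at least six, an ideal whose core does not ascend to any
flat Cohen-Macaulay local extension of larger dimension. In
particular, ascent may fail just by adjoining a variable.

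\vskip 2mm

A related problem, considered by Hyry-Smith \cite{HySm04}, is to
compare the core of a homogeneous ideal with its \emph{graded core},
the intersection of its homogeneous reductions. For ideals generated
in one degree the two agree under the hypotheses of \cite{CPU01}.
Fouli-Monta\~no-Polini-Ulrich \cite{FMPU23} study both of them for
monomial ideals that do not satisfy these hypotheses. We show that
they can be different for a monomial ideal generated in one degree,
over any field.

\vskip 2mm

The paper is organized as follows. Section \S\ref{prelim} collects
the facts we need on reductions, monomials in a regular sequence and
flat homomorphisms. In Section \S\ref{ascent} we prove ascent when
$\fm R'=\fm'$, by encoding the failure of an element to lie in a
reduction as a system of polynomial equations over an Artinian ring.

\vskip 2mm

Section \S\ref{test} is devoted to the ideal displayed above. We find
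elements of its core, we decide which reductions over a larger ring
miss them, and we deduce Theorem \ref{main}. Finally, Section
\S\ref{graded} contains the applications to graded cores and to
localization.

\section{Preliminaries}\label{prelim}

All local rings are Noetherian. Throughout, $(R,\fm,k)\to(R',\fm',k')$
denotes a flat local homomorphism and $R'/\fm R'$ is its \emph{closed
fiber}. Regular sequences are taken inside the Jacobson radical, so
they remain regular after any permutation.

\subsection{Reductions and the special fiber}

The \emph{special fiber ring} of an ideal $I\subseteq\fm$ is the
standard graded $k$-algebra
$$F(I)=\bigoplus_{n\geqslant 0}I^n/\fm I^n.$$
Let $J\subseteq I$ be an ideal and let $V$ be its image in $F(I)_1$.
By Nakayama's lemma, $I^{n+1}=JI^n$ if and only if
$F(I)_{n+1}=V\cdot F(I)_n$. Thus $J$ is a reduction of $I$ if and
only if $F(I)/VF(I)$ has finite length (see \cite{NR54}). By flatness
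we have $F(IR')=F(I)\otimes_kk'$.

\subsection{Monomials in a regular sequence}

Monomials in a regular sequence behave like monomials in variables.
The first part of the next lemma goes back to Taylor \cite{Tay66}. We
include a proof since $R$ need not contain a field.

\begin{lemma}\label{monomials}
Let $a_1,\dots,a_d$ be a regular sequence in $R$. Let $M_1,\dots,M_n$
be non-constant monomials in $\Lambda=\bZ[X_1,\dots,X_d]$, let
$g_i=M_i(a)$ and let $I=(g_1,\dots,g_n)$. Then:
\begin{itemize}
\item[i)] The relations among the $g_i$ are generated by the
relations
$$\frac{\lcm(M_i,M_j)}{M_i}(a)\cdot g_i=
\frac{\lcm(M_i,M_j)}{M_j}(a)\cdot g_j.$$
\item[ii)] If the $M_i$ have the same degree for some positive
weights on the variables, then $F(I)\cong k[M_1,\dots,M_n]$, with the
class of $g_i$ corresponding to $M_i$.
\end{itemize}
\end{lemma}

\begin{proof}
View $R$ as a $\Lambda$-algebra via $X_i\mapsto a_i$. For any
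monomial ideal $\fa\subseteq\Lambda$, the module $\Lambda/\fa$ has a
finite filtration whose factors are quotients of $\Lambda$ by subsets
of the variables. For each factor, $\Tor_1^\Lambda(-,R)$ is the first
Koszul homology of a subsequence of $a_1,\dots,a_d$, so it vanishes.
Hence $\Tor_1^\Lambda(\Lambda/\fa,R)=0$ and
$\fa\otimes_\Lambda R\cong\fa R$.

Now take $\fa=(M_1,\dots,M_n)$. Part i) follows by tensoring the
usual presentation of $\fa$ with $R$. For part ii) we have
$F(I)_m=\fa^m\otimes_\Lambda k$, which has the minimal monomial
generators of $\fa^m$ as a basis. All products of $m$ of the $M_i$
have the same degree, so these products are precisely the minimal
generators. The identifications are compatible with multiplication.
\end{proof}

\subsection{Flat local homomorphisms}

We will use two standard results. The first one follows by applying
\cite[Corollary to Thm.~22.5]{Mat86} to $R/\fa\to R'/\fa R'$.

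\begin{proposition}\label{slice}
Let $t\in\fm'$ be a nonzerodivisor on the closed fiber. Then $R'/tR'$
is flat over $R$, and $t$ is a nonzerodivisor on $R'/\fa R'$ for
every ideal $\fa\subseteq\fm$.
\end{proposition}

The second one is Popescu's desingularization theorem, which we only
need for Artinian rings.

\begin{theorem}\label{popescu}\cite{Pop86}
Let $A\to A'$ be a flat homomorphism of Noetherian rings with
geometrically regular fibers. Then $A'$ is a filtered colimit of
smooth $A$-algebras.
\end{theorem}

The arithmetic obstruction mentioned in the introduction will be
ruled out by the following condition on the residue fields.

\begin{definition}
A field $k$ is \emph{existentially closed} in an extension $k'$ if
every finitely generated $k$-subalgebra of $k'$ admits a $k$-algebra
homomorphism to $k$.
\end{definition}

This holds for every $k'$ when $k$ is algebraically closed, by the
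Nullstellensatz. It also holds when $k$ is infinite and $k'$ is
purely transcendental over $k$.

\begin{remark}\label{separable}
If $k$ is existentially closed in $k'$, then $k'$ is separable over
$k$. Indeed, in characteristic $\ell>0$, a relation
$\sum c_iu_i^\ell=0$ with $c_i\in k$, $u_i\in k'$ and some $u_i=1$
specializes to a relation of the same kind with $u_i\in k$. Thus $k$
and $(k')^\ell$ are linearly disjoint over $k^\ell$, which is
MacLane's criterion.
\end{remark}

\section{Ascent when the closed fiber is a field}\label{ascent}

In this section we prove the positive half of the main result. No
hypothesis on the singularities of $R$ or on the ideal is needed. The
idea is to specialize a reduction of $IR'$ that misses a given
element to a reduction of $I$ that still misses it. The
specialization is provided by the following lemma.

\begin{lemma}\label{equations}
Assume that $R$ is Artinian, that $\fm R'=\fm'$ and that $k$ is
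existentially closed in $k'$. Then any finite system of polynomial
equations over $R$ with a solution in $R'$ has a solution in $R$.
\end{lemma}

\begin{proof}
The only fiber of $R\to R'$ is the field $k'$, which is geometrically
regular over $k$ by Remark \ref{separable}. By Theorem \ref{popescu},
the system has a solution in a smooth $R$-algebra $D$ that maps to
$R'$. The image of $D$ in $k'$ is a finitely generated $k$-algebra,
so there is an $R$-algebra homomorphism $D\to k$. Since $D$ is smooth
and $\fm$ is nilpotent, it lifts to an $R$-algebra homomorphism
$D\to R$.
\end{proof}

Not belonging to an ideal is not, on the face of it, a system of
equations. We turn it into one using Matlis duality.

\begin{theorem}\label{unramified}
Assume that $\fm R'=\fm'$ and that $k$ is existentially closed in
$k'$. Then $\core(I)R'\subseteq\core(IR')$ for every ideal $I$ of
$R$.
\end{theorem}

\begin{proof}
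We may assume that $I=(f_1,\dots,f_n)\subseteq\fm$. Let $s\in R$ and
let $J'$ be a reduction of $IR'$ with $s\notin J'$. We have to find a
reduction of $I$ that does not contain $s$. Write
$$J'=(g_1,\dots,g_m),\qquad g_i=\sum_ja'_{ij}f_j,\qquad a'_{ij}\in R'.$$
By Krull's intersection theorem, $s\notin J'+\fm^NR'$ for some
$N\geqslant1$. Set $\overline R=R/\fm^N$ and
$\overline{R}{}'=R'/\fm^NR'$. These are Artinian local rings and the
second one is flat over the first.

\vskip 2mm

We first express that $J'$ is a reduction. For some $\nu$, the map
$$\big(F(I)_\nu\otimes_kk'\big)^m\longrightarrow
F(I)_{\nu+1}\otimes_kk'$$
given by the classes of the $g_i$ is onto. In bases defined over $k$,
its entries are $k$-linear forms in the residues of the $a'_{ij}$.
Lifting a suitable minor, we get a polynomial
$\Delta\in\overline R[X_{ij}]$ such that $\Delta(a')$ is a unit and
with the following property: if $a_{ij}\in R$ and $\Delta(a)$ is a
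unit, then the elements $\sum_ja_{ij}f_j$ generate a reduction of
$I$.

\vskip 2mm

Next we express that $s\notin J'$. Let $E$ be the injective hull of
$k$ over $\overline R$, let $\varepsilon$ generate its socle, and set
$E'=E\otimes_{\overline R}\overline{R}{}'$. By flatness and the
equality $\fm R'=\fm'$, the socle of $E'$ is a copy of $k'$ generated
by $\varepsilon\otimes1$, and $E'$ has the same length as
$\overline{R}{}'$. Therefore $E'$ is the injective hull of $k'$ over
$\overline{R}{}'$. The class of $s$ in
$\overline{R}{}'/J'\overline{R}{}'$ is nonzero, so some linear map
from this module to $E'$ sends it to $\varepsilon\otimes1$. The image
$e'$ of $1$ satisfies $g_ie'=0$ and $se'=\varepsilon\otimes1$.

\vskip 2mm

We have shown that the conditions
$$U\cdot\Delta(X)=1,\qquad
\Big(\sum_jX_{ij}f_j\Big)\,e=0\quad(1\leqslant i\leqslant m),\qquad
se=\varepsilon$$
on the unknowns $X_{ij}$, $U$ and $e$ can be satisfied after base
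change to $\overline{R}{}'$. Once we fix a finite presentation of
$E$, they become a finite system of polynomial equations over
$\overline R$, with auxiliary unknowns for the coefficients of the
relations of $E$. By Lemma \ref{equations} there is a solution over
$\overline R$, with $e\in E$. Lift the values of the $X_{ij}$ to
$a_{ij}\in R$ and let $J$ be generated by the elements
$\sum_ja_{ij}f_j$. Then $J$ is a reduction of $I$. Since $Je=0$ and
$se\neq0$, we have $s\notin J$.
\end{proof}

Given a finite set of variables $X$, write $R(X)=R[X]_{\fm R[X]}$.

\begin{corollary}
If $k$ is infinite, then $\core(IR(X))=\core(I)R(X)$ for every ideal
$I$ of $R$.
\end{corollary}

\begin{proof}
One inclusion is Theorem \ref{unramified}. For the other one, let
$g\in R[X]$ belong to $\core(IR(X))$. For any reduction $J$ of $I$ we
have $g\in JR(X)\cap R[X]=JR[X]$, because a polynomial with a unit
coefficient is a nonzerodivisor on $(R/J)[X]$. Thus the coefficients
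of $g$ lie in $\core(I)$.
\end{proof}

The universal reduction of $I$ is one particular reduction of
$IR(X)$, so we recover the result of Trung \cite{Tru03} that it
contains $\core(I)$.

\section{An ideal that detects the closed fiber}\label{test}

We now turn to the converse. Given a regular sequence
$x,y,z,p,q,w_1,\dots,w_r$ in a local ring, with $r\geqslant1$, we set
$f_1=x^3y$, $f_2=y^3z$, $f_3=z^3x$ and
\begin{equation}\label{ideal}
I=(f_1,\ f_2,\ f_3,\ xyzw_1,\dots,xyzw_r,\ p^2,\ pq,\ q^2).
\end{equation}
If $w$ is any of the $w_j$, we have the relations
\begin{equation}\label{syz}
x^2\cdot xyzw=zw\cdot f_1,\qquad y^2\cdot xyzw=xw\cdot f_2,\qquad
z^2\cdot xyzw=yw\cdot f_3.
\end{equation}

The ideal is designed so that $I/J$ is cyclic for every reduction
$J$. Maps to cyclic modules need not separate the elements of a
module, and whether they do can change when the ring is enlarged.
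This phenomenon is familiar from Hochster's work on cyclic purity
\cite{Hoc77}, although we will not need his results.

\subsection{Elements of the core}

In this subsection $R$ is a Cohen-Macaulay local ring of dimension
$d=r+5$, and the above sequence is a system of parameters generating
an ideal $\fq$.

\begin{lemma}\label{cyclic}
Let $J\neq I$ be a reduction of $I$ and set $B=R/(J:I)$. Then:
\begin{itemize}
\item[i)] There is an isomorphism $I/J\cong B$.
\item[ii)] The ideal $I+(p,q)$ annihilates $B$.
\item[iii)] If the class of some $xyzw_j$ generates $I/J$, then
$x^2y^2z^2=0$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
The generators in \eqref{ideal} have degree $4$ if we give weight $2$
to $p,q$ and weight $1$ to the other parameters. The first $r+3$ of
them have linearly independent exponent vectors and do not involve
$p,q$. By Lemma \ref{monomials}, $F(I)$ is a polynomial ring in $d+1$
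variables modulo the single relation
$$S_1S_3-S_2^2,$$
where $S_1,S_2,S_3$ correspond to $p^2,pq,q^2$. Since $\dim F(I)=d$,
the image $V$ of $J$ in $F(I)_1$ has dimension at least $d$. As
$J\neq I$, it is a hyperplane. Hence $I/J$ is cyclic, which is i).

\vskip 2mm

Fix an isomorphism $I/J\cong B$ and let $v_1,v_2,v_3\in B$ be the
images of $p^2,pq,q^2$. Set $\delta=v_1v_3-v_2^2$. The ring
$F(I)/VF(I)$ is $k[T]/(\overline\delta\,T^2)$, where
$\overline\delta$ is the residue of $\delta$. It has finite length,
so $\delta$ is a unit. In $B$ we have $qv_1=pv_2$ and $qv_2=pv_3$,
which give $\delta p=\delta q=0$. Thus $p=q=0$ in $B$. Moreover, some
$g\in\{p^2,pq,q^2\}$ has a unit $v$ as its image. If $f\in I$ has
image $u$, then $fv=gu=0$, so $f=0$ in $B$. This proves ii).

\vskip 2mm

For iii), let $w=w_j$ and let $u,u_1,u_2,u_3$ be the images of
$xyzw,f_1,f_2,f_3$. Multiplying the three equalities in $B$ that come
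from \eqref{syz} we get
$$x^2y^2z^2\,u^3=xyzw^3\,u_1u_2u_3.$$
The right hand side vanishes by ii), and $u$ is a unit.
\end{proof}

\begin{proposition}\label{incore}
For any $\sigma\in(\fq:\fm)$ and any $j$, we have
$\sigma x^3y^3z^3w_j\in\core(I)$.
\end{proposition}

\begin{proof}
Let $J\neq I$ be a reduction and let $u\in B$ be the image of
$xyzw_j$ under an isomorphism $I/J\cong B$. We have to see that
$\sigma x^2y^2z^2u=0$. If $u$ is a unit, this is Lemma \ref{cyclic}
iii). Otherwise $\sigma u\in\fq B$. The products of $x^2y^2z^2$ with
$x$, $y$, $z$ and $w_i$ are multiples of $f_1$, $f_2$, $f_3$ and
$xyzw_i$ respectively. Therefore
$$x^2y^2z^2\,\fq\subseteq I+(p,q)$$
and we conclude by Lemma \ref{cyclic} ii).
\end{proof}

\subsection{A family of reductions}

In this subsection $S$ is any local ring, $x,y,z,p,q,w_1,\dots,w_r$
is a regular sequence in $S$, and $I\subseteq S$ is the ideal
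\eqref{ideal}. We write $w=w_1$. For $t\in S$ consider
$$J_t=(xyzw-tpq,\ f_1-pq,\ f_2-pq,\ f_3-pq,\ p^2,\ q^2,\
xyzw_2,\dots,xyzw_r).$$
Since $I=J_t+(pq)$ and $(pq)^2\in J_t^2$, we have $I^2=J_tI$. Thus
$J_t$ is a reduction of $I$. Our goal is to bound the colon ideal
$(J_t:x^3y^3z^3w)$, and for this we need an auxiliary ring. Set
$$C=S/(p,q,w_2,\dots,w_r),\qquad \fn=(x,y,z)C,\qquad A=C/\fn,$$
so that $w$ is a nonzerodivisor on $A$, and define
$$H=C[\zeta]/(\zeta^7-1,\ y-\zeta^3x,\ z-\zeta x),\qquad
h=\zeta^{-1}x\in H.$$
In $H$ we have
\begin{equation}\label{param}
x=\zeta h,\qquad y=\zeta^4h,\qquad z=\zeta^2h.
\end{equation}

The ring $C[\zeta]/(\zeta^7-1)$ is finite and free over $C$, and
$x,\,y-\zeta^3x,\,z-\zeta x$ is a regular sequence in its Jacobson
radical. Hence $h$ is a nonzerodivisor on $H$ and
$H/hH=A[\zeta]/(\zeta^7-1)$. It follows that $h^nH/h^{n+1}H$ is a
free $A$-module with basis $\zeta^ih^n$, $i\in\bZ/7\bZ$. We refer to
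the coordinates of an element of $h^nH$ in this basis as its
\emph{coefficients in degree $n$}. From \eqref{param} we get:

\begin{itemize}
\item[(a)] For $\alpha,\beta,\gamma\in C$, the coefficients in degree
$n+1$ of $(\alpha x+\beta z+\gamma y)h^{n}$ are the classes of
$\alpha,\beta,\gamma$ for $i=1,2,4$, and they are zero for the other
values of $i$.
\item[(b)] An element of $\fn^2h^{n}$ has zero coefficient for $i=0$
in degree $n+2$, since no sum of two elements of $\{1,2,4\}$ is
divisible by $7$.
\end{itemize}

Let $L$ be the $C$-submodule $(w-th)H+Ch^4$ of $H$.

\begin{lemma}\label{leading}
Let $\sigma\in C$. If $\sigma th^6\in L$, then the class of $\sigma$
in $A$ belongs to $(wA:t)+(tA:w)$.
\end{lemma}

\begin{proof}
Write $\sigma th^6=(w-th)\nu+ch^4$ with $\nu\in H$ and $c\in C$. The
element $w-th$ acts on each $h^nH/h^{n+1}H$ as multiplication by $w$,
which is injective. Hence $\nu\in h^4H$. We now compare coefficients
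in degrees $4$, $5$ and $6$.

\vskip 2mm

In degree $4$ we find that the coefficients of $\nu$ vanish for
$i\neq0$. So $\nu=ah^4+\nu'$ with $a\in C$ and $\nu'\in h^5H$, and
the coefficient for $i=0$ gives $c_1:=c+aw\in\fn$. The equation
becomes
$$\sigma th^6=(w-th)\nu'-ath^5+c_1h^4.$$

In degree $5$, using (a), the coefficients of $\nu'$ vanish for
$i=3,5,6$. So $\nu'=bh^5+lh^4+\nu''$ with $b\in C$, $l\in\fn$ and
$\nu''\in h^6H$, and we get
\begin{equation}\label{last}
(\sigma+b)th^6=(wb-at)h^5+(wl+c_1)h^4-tlh^5+(w-th)\nu''.
\end{equation}
Only the first two terms on the right contribute in degree $5$. By
(a), the coefficient for $i=0$ gives $wb-at\in\fn$, and those for
$i=1,2,4$ give $wl+c_1\in\fn^2$.

\vskip 2mm

Finally we take the coefficient for $i=0$ in degree $6$ of
\eqref{last}. By (a) and (b), the first three terms on the right do
not contribute, so $(\sigma+b)t\in wA$. On the other hand $wb=at$ in
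$A$, so $b\in(tA:w)$, and the result follows.
\end{proof}

\begin{proposition}\label{colon}
Let $\sigma,t\in S$. If $\sigma x^3y^3z^3w\in J_t$, then the class of
$\sigma$ in $A=S/(x,y,z,p,q,w_2,\dots,w_r)$ belongs to
$$(wA:t)+(tA:w).$$
\end{proposition}

\begin{proof}
We claim that there is an $S$-linear map $\psi:I\to H/L$ with
$$\psi(xyzw)=t,\qquad\psi(f_1)=\psi(f_2)=\psi(f_3)=\psi(pq)=1,$$
that vanishes on the other generators in \eqref{ideal}. By Lemma
\ref{monomials} it is enough to check the relation attached to each
pair of generators. We use \eqref{param} throughout.

\begin{itemize}
\item[$\cdot$] For two of the $f_i$, the relations are
$y^2z\cdot f_1=x^3\cdot f_2$, $z^2x\cdot f_2=y^3\cdot f_3$ and
$x^2y\cdot f_3=z^3\cdot f_1$. They are respected because $y^2z=x^3$,
$z^2x=y^3$ and $x^2y=z^3$ in $H$.

\item[$\cdot$] For $xyzw$ and one of the $f_i$, the relations are
\eqref{syz}. In $H$ we have $x^2=zh$, $y^2=xh$ and $z^2=yh$. So
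$zw-tx^2$, $xw-ty^2$ and $yw-tz^2$ are multiples of $w-th$.

\item[$\cdot$] For a pair that includes $xyzw_j$ with $j\geqslant2$,
this generator is sent to zero, and the coefficient of the other one
is a multiple of $w_j$, which is zero in $C$.

\item[$\cdot$] For two of $p^2,pq,q^2$, both coefficients are zero in
$C$.

\item[$\cdot$] For $g\in\{p^2,pq,q^2\}$ and
$f\in\{f_1,f_2,f_3,xyzw\}$ we need $f\psi(g)=g\psi(f)$. The right
hand side is zero, so it suffices to see that $f\in L$. Indeed,
$f_i=h^4$ and $xyzw=wh^3=(w-th)h^3+th^4$.
\end{itemize}

This proves the claim. The map $\psi$ vanishes on $J_t$, and it sends
$\sigma x^3y^3z^3w$ to the class of
$\sigma t\,x^2y^2z^2=\sigma th^6$. Now apply Lemma \ref{leading}.
\end{proof}

\subsection{Failure of ascent}

We go back to a flat local homomorphism $R\to R'$. A regular sequence
in $R$ remains regular in $R'$, so Proposition \ref{colon} applies
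with $S=R'$. We begin with closed fibers of positive depth.

\begin{theorem}\label{depth}
Let $R$ be a Cohen-Macaulay local ring of dimension at least six and
let $I$ be the ideal \eqref{ideal} associated to a system of
parameters. If the closed fiber of $R\to R'$ has positive depth, then
$$\core(I)R'\not\subseteq\core(IR').$$
In particular, this happens whenever $R'$ is Cohen-Macaulay and
$\dim R'>\dim R$.
\end{theorem}

\begin{proof}
Choose $\sigma\in(\fq:\fm)\setminus\fq$, and let $t\in\fm'$ be a
nonzerodivisor on the closed fiber. By Proposition \ref{incore} we
have $\sigma x^3y^3z^3w_1\in\core(I)$. We show that this element is
not in the reduction $J_t$ of $IR'$.

Let $w=w_1$ and $A=R'/(x,y,z,p,q,w_2,\dots,w_r)$. By Proposition
\ref{slice}, $t$ is a nonzerodivisor on $A/wA$ and $R'/tR'$ is flat
over $R$. The latter implies that $w$ is a nonzerodivisor on $A/tA$.
Hence $(wA:t)+(tA:w)=(w,t)A$. If our element were in $J_t$,
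Proposition \ref{colon} would give $\sigma\in\fq R'+tR'$. Since
$R'/tR'$ is faithfully flat over $R$, this forces $\sigma\in\fq$, a
contradiction.

The last assertion holds because the depth of the closed fiber is
$\operatorname{depth}R'-\operatorname{depth}R$.
\end{proof}

When $R$ is regular we can also treat closed fibers of depth zero,
and we obtain the main result of the paper.

\begin{theorem}\label{main}
Let $(R,\fm,k)$ be a regular local ring of dimension at least seven
with $k$ algebraically closed, and let $I$ be the ideal \eqref{ideal}
associated to a regular system of parameters. For a flat local
homomorphism $(R,\fm)\to(R',\fm')$ the following are equivalent:
\begin{itemize}
\item[i)] $\core(\fa)R'\subseteq\core(\fa R')$ for every ideal $\fa$
of $R$.
\item[ii)] $\core(I)R'\subseteq\core(IR')$.
\item[iii)] $\fm R'=\fm'$.
\end{itemize}
Moreover, {\rm ii)} implies {\rm iii)} for any residue field $k$.
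\end{theorem}

\begin{proof}
Theorem \ref{unramified} shows that iii) implies i), and clearly i)
implies ii). Let now $k$ be arbitrary and assume $\fm R'\neq\fm'$. We
must show that ii) fails. By Theorem \ref{depth} we may assume that
the closed fiber has depth zero. Then there is $t\in R'$ with
$$t\notin\fm R',\qquad t\,\fm'\subseteq\fm R'.$$
Notice that $t\in\fm'$, since $\fm R'\neq\fm'$.

\vskip 2mm

Set $D=R'/(x,y,z,p,q)$ and $\fw=\fm D$. This ideal is generated by
the regular sequence $w_1,\dots,w_r$, with $r\geqslant2$, and the
classes of the $w_j$ form a basis of the $k'$-vector space
$\fw/\fm'\fw$. Let $W$ be the image of $t\,\fm'$ in this space. If
$W$ were the whole space, Nakayama's lemma would give
$\fw=t\,\fm'D\subseteq tD$. This is impossible because $\fw$ has
height at least two. So $W$ is contained in a hyperplane $W'$.

\vskip 2mm

After renumbering, the class of $w=w_1$ is not in $W'$. For
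$j\geqslant2$ choose $c_j\in R'$ so that the class of
$w'_j=w_j-c_jw$ lies in $W'$. Then $x,y,z,p,q,w,w'_2,\dots,w'_r$ is a
regular sequence in $R'$, and the ideal \eqref{ideal} associated to
it is still $IR'$. Let $J_t$ be the corresponding reduction of $IR'$
and let $A=D/(w'_2,\dots,w'_r)$.

\vskip 2mm

We have $t\notin wA$, because $t\notin\fm R'$. We also have
$w\notin tA$. Otherwise $w=at+\sum_{j\geqslant2}b_jw'_j$ in $D$. If
$a$ is a unit we get $t\in\fw$, and if it is not we get that the
class of $w$ lies in $W'$; both conclusions are false. Thus $(wA:t)$
and $(tA:w)$ are proper ideals of the local ring $A$, and their sum
does not contain $1$. By Proposition \ref{colon},
$x^3y^3z^3w\notin J_t$. On the other hand $\fq=\fm$, so
$x^3y^3z^3w\in\core(I)$ by Proposition \ref{incore} with $\sigma=1$.
\end{proof}

\begin{corollary}
Let $R$ and $I$ be as in Theorem \ref{main}, with $k$ algebraically
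closed. The core of $I$ ascends along a finite flat local
homomorphism $R\to R'$ only if it is an isomorphism.
\end{corollary}

\begin{proof}
Here $k'=k$, so $\fm R'=\fm'$ means that the free $R$-module $R'$ has
rank one.
\end{proof}

\begin{example}
For a particular double cover, six variables suffice. Let $k$ be any
field, $R=k[[x,y,z,p,q,w]]$ and $R'=k[[x,y,z,t,q,w]]$, with
$p\mapsto t^2$. By Proposition \ref{incore}, the monomial
$x^3y^3z^3w$ lies in every reduction of
$$I=(x^3y,\ y^3z,\ z^3x,\ xyzw,\ p^2,\ pq,\ q^2).$$
We have $A=k[[w,t]]/(t^2)$ and $(wA:t)+(tA:w)=(w,t)A$. So this
monomial is not in the reduction
$$J_t=(xyzw-t^3q,\ x^3y-t^2q,\ y^3z-t^2q,\ z^3x-t^2q,\ t^4,\ q^2)$$
of $IR'$.
\end{example}

\begin{remark}
Some restriction on the dimension is necessary in Theorems
\ref{depth} and \ref{main}, since an ideal generated by a
nonzerodivisor has no proper reduction, and so ascent always holds
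over a discrete valuation ring. We do not know whether the bounds six
and seven are optimal.
\end{remark}

\section{Graded cores and localization}\label{graded}

Let $I$ be a homogeneous ideal in a polynomial ring over a field. Its
graded core $\gcore(I)$ is the intersection of its homogeneous
reductions, so it contains $\core(I)$. If $I$ is generated in one
degree, each homogeneous reduction contains one generated by linear
combinations of the generators with constant coefficients. The
reductions $J_t$ show that non-constant coefficients may impose new
conditions.

\begin{theorem}
Let $k$ be any field and consider the ideal
$$I=(x^3y,\ y^3z,\ z^3x,\ xyzw,\ a^4,\ a^2b^2,\ b^4)
\subseteq k[x,y,z,w,a,b].$$
Then $x^3y^3z^3w$ belongs to $\gcore(I)$. It belongs neither to
$\core(I)$ nor to the core of the localization of $I$ at the
homogeneous maximal ideal.
\end{theorem}

\begin{proof}
Let $R$ be the localization of the polynomial ring at the homogeneous
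maximal ideal. Then $IR$ is the ideal \eqref{ideal} with $p=a^2$,
$q=b^2$ and $r=1$.

Let $J$ be a homogeneous reduction of $I$. If $xyzw\in J$ there is
nothing to prove. Otherwise the class of $xyzw$ is nonzero in the
lowest degree of $I/J$, so it is a minimal generator of $IR/JR$. This
module is cyclic, and Lemma \ref{cyclic} iii) gives
$x^3y^3z^3w\in JR$. Since $J$ is homogeneous, $x^3y^3z^3w\in J$.

Now take $t=a$. The ideal
$$J_a=(xyzw-a^3b^2,\ x^3y-a^2b^2,\ y^3z-a^2b^2,\ z^3x-a^2b^2,\
a^4,\ b^4)$$
satisfies $I^2=J_aI$ already in the polynomial ring. The ring $A$ is
the localization of $k[w,a,b]/(a^2,b^2)$ at the origin, and
$(wA:a)+(aA:w)=(w,a)A$. By Proposition \ref{colon},
$x^3y^3z^3w\notin J_aR$.
\end{proof}

Huneke-Swanson \cite{HuSw95} also asked how the core behaves under
localization. Reductions localize, so one might expect at least that
$\core(I_\fp)\subseteq\core(I)_\fp$. We finish by showing that this
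inclusion can fail as well.

\begin{proposition}
Let $S$ be the localization of $k[x,y,z,p,q,w,t]$ at the origin, let
$\fp=(x,y,z,p,q,w)S$ and let $I\subseteq S$ be the ideal
\eqref{ideal} with $r=1$. Then
$\core(I_\fp)\not\subseteq\core(I)_\fp$.
\end{proposition}

\begin{proof}
Set $s=x^3y^3z^3w$. Proposition \ref{incore}, applied to the regular
local ring $S_\fp$, gives $s\in\core(I_\fp)$. Let
$g\in S\setminus\fp$ and let $n$ be the order of its image in the
discrete valuation ring $S/\fp$. In $A=k[w,t]_{(w,t)}$ we have
$$(wA:t^{n+1})+(t^{n+1}A:w)=(w,t^{n+1})A,$$
and this ideal does not contain the class of $g$. By Proposition
\ref{colon}, $gs\notin J_{t^{n+1}}$. Thus $gs\notin\core(I)$ for
every $g\notin\fp$, that is, $s\notin\core(I)_\fp$.
\end{proof}

\end{document}
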